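# Dependence logic with k ≥ 2 universal quantifiers captures nondeterministic time nᵏ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Kontinen proved that $\mathcal D(k\forall)\le \mathrm{ESO}_f(k\forall)\le\mathcal D(2k\forall)$, and asked whether every additional universal quantifier makes dependence logic more expressive. We remove the factor 2: for $k\ge2$, $\mathcal D(k\forall)\equiv\mathrm{ESO}_f(k\forall)$ over all structures. Hence $\mathcal D(k\forall)$ captures nondeterministic RAM time $O(n^k)$, and the hierarchy is strict at every level over every signature. For $k=1$ the equivalence fails, although it holds on finite ordered structures. We also determine every level of the corresponding hierarchy for independence logic with strict semantics.

## 1. Introduction

### The fragments

The *arity* of a dependence atom ${=}(t_1,\dots,t_d,t)$ is $d$. All formulas with team semantics are in negation normal form.

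- $\mathcal D(k\forall)$ consists of the sentences of dependence logic with at most $k$ occurrences of $\forall$ in which no variable is quantified twice.
- $\mathcal D(d\text{-dep})$ consists of the sentences whose dependence atoms have arity at most $d$. The fragment $\mathcal D(k\forall,d\text{-dep})$ imposes both restrictions.
- $\mathcal I(k\forall)$ is the analogue of $\mathcal D(k\forall)$ for independence logic [7], under strict semantics.
- $\mathrm{ESO}_f(k\forall)$ consists of the sentences $\exists\bar f\,\forall x_1\dots\forall x_k\,\psi$ with $\psi$ quantifier-free. In $\mathrm{ESO}_f(d\text{-ary},k\forall)$ the quantified functions have arity at most $d$. In $\mathrm{ESO}^1_f(k\forall)$ each quantified function always occurs with one fixed tuple of distinct variables as its arguments.
- $\mathrm E(k,d)$ consists of the sentences $\exists\bar f\,\varphi$ in which the $\bar f$ have arity at most $d$ and $\varphi$ is a prenex first-order sentence with at most $k$ universal quantifiers. Existential quantifiers may occur anywhere in the prefix. The union over $k$ is, up to equivalence, $\mathrm{ESO}_f(d\text{-ary})$.

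The symbols $\le,<,\equiv$ compare expressive power. The class $\mathrm{NTIME}_{\mathrm{RAM}}(n^k)$ consists of the properties of finite structures recognized by nondeterministic RAMs in time $O(n^k)$, where $n$ is the size of the domain [9].

### Previously known results

Durand and Kontinen [4] proved $\mathcal D(d\text{-dep})\equiv\mathrm{ESO}_f(d\text{-ary})$ and, on finite structures,
$$\mathcal D(k\forall)\le \mathrm{ESO}_f(k\forall)\le \mathrm{ESO}^1_f(2k\forall)\le \mathcal D(2k\forall).$$
They deduced $\mathcal D(k\forall)<\mathcal D((2k+2)\forall)$. They asked whether $\mathcal D(k\forall)<\mathcal D((k+1)\forall)$ for all $k$ and all signatures (their Question 1), and whether $\mathcal D(k\forall)<\mathcal D(k\text{-dep})$ for all signatures (Question 2). They also left open whether $\mathrm{ESO}^1_f(k\forall)\equiv\mathrm{ESO}_f(k\forall)$.

Hannula and Kontinen [10] showed that, under strict semantics, *inclusion* logic with $k$ universal quantifiers captures $\mathrm{NTIME}_{\mathrm{RAM}}(n^k)$. For independence logic they obtained
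$$\mathcal I(k\forall)\le\mathrm{ESO}_f((k+1)\forall),\qquad \mathrm{ESO}_f(k\forall)\le\mathcal I(2k\forall).$$
Under lax semantics the hierarchy for independence logic collapses [6]. To our knowledge, the displayed bounds have not been improved.

### New results

**Theorem 1.** Let $k\ge2$. Over all structures, finite or infinite:

(a) $\mathcal D(k\forall)\equiv\mathcal D(k\forall,k\text{-dep})\equiv\mathrm{ESO}_f(k\forall)$;

(b) $\mathcal D(k\forall,d\text{-dep})\equiv\mathrm E(k,d)$ for every $d\ge1$.

In particular, $\mathcal D(k\forall)$ captures $\mathrm{NTIME}_{\mathrm{RAM}}(n^k)$ over every signature, with no built-in relations.

Part (b) refines the arity theorem of [4], which follows by taking the union over $k$.

**Theorem 2.** For every signature and every $k\ge1$, $\mathcal D(k\forall)<\mathcal D((k+1)\forall)$ on finite structures.

**Theorem 3.**

(a) The set of sizes of the finite models of a $\mathcal D(1\forall)$-sentence over the empty signature is finite or cofinite.

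(b) For every signature, on finite structures, $\mathcal D(1\forall)<\mathrm{ESO}_f(1\forall)$ and $\mathcal D(1\forall)<\mathcal D(1\text{-dep})$.

(c) On finite linearly ordered structures, $\mathcal D(1\forall)\equiv\mathrm{ESO}_f(1\forall)$.

Theorem 2 answers Question 1 of [4]. Theorem 3(b) answers Question 2 for $k=1$ and shows that Theorem 1 cannot be extended to $k=1$.

**Theorem 4.** For every $k\ge1$, $\mathcal I(k\forall)\equiv\mathrm{ESO}_f(k\forall)$ on finite structures. Hence $\mathcal I(k\forall)<\mathcal I((k+1)\forall)$ for every signature.

Together with [10], this shows that under strict semantics dependence, inclusion and independence logic agree on finite structures at every level $k\ge2$.

**Theorem 5.** For every $k\ge1$, $\mathrm{ESO}_f(k\forall)\le\mathrm{ESO}^1_f((k+1)\forall)$ on finite structures. This is optimal: over the signature with one $k$-ary relation, $\mathrm{ESO}^1_f(k\forall)<\mathrm{ESO}_f(k\forall)$.

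### The main idea

View a team as a table whose rows are assignments. A dependence atom compares certain columns of one row with the *same* columns of another row. It therefore cannot directly say that two occurrences of a function symbol denote the same function. The translation in [4] spends $k$ extra universal variables on this.

We instead divide the existing rows into two classes. Each *work row* evaluates the given sentence at three assignments, in the spirit of linear speed-up. This frees the remaining *table rows*, each of which stores three entries of every function table. Dependence atoms then force all function values used in work rows to agree with the tables. It remains to certify that each class covers the whole domain, and two of the universal variables already present suffice for this.

## 2. Preliminaries

Signatures are finite and may contain relation, function and constant symbols. As in [6, 10], structures have at least two elements; the remark after Lemma 7 removes this restriction.

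A *team* $X$ is a set of assignments, called *rows*, with a common domain. We use strict team semantics:

- A first-order literal holds in $X$ if it holds in every row.
- A conjunction holds if both conjuncts do. A disjunction holds if $X$ can be split into two disjoint, possibly empty, parts satisfying the respective disjuncts.
- $\exists x$ extends each row by one chosen value for $x$, and $\forall x$ extends each row by all values.
- ${=}(\bar t,t)$ holds if any two rows that agree on $\bar t$ agree on $t$. Its negation holds only in the empty team.
- $\bar y\perp_{\bar x}\bar z$ holds if, for any rows $s,s'$ that agree on $\bar x$, some row agrees with $s$ on $\bar x\bar y$ and with $s'$ on $\bar z$. An empty $\bar x$ is omitted.

A sentence is true if it holds in $\{\emptyset\}$. For dependence logic this is equivalent to the semantics of [4, 13], by downward closure. A first-order formula holds in a team exactly when it holds in every row. We use $\to$ and $\leftrightarrow$ only as abbreviations inside first-order formulas.

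We use three published results on finite structures. Numbering in [4] refers to the arXiv version.

**Fact A** (Grandjean–Olive [9], extending [8]; see [4, Theorem 2.18]). For every signature and $k\ge1$, $\mathrm{ESO}_f(k\forall)\equiv\mathrm{ESO}_f(k\text{-ary},k\forall)$, and both capture $\mathrm{NTIME}_{\mathrm{RAM}}(n^k)$.

**Fact B** ([4, Corollary 2.21], based on the nondeterministic time hierarchy [3]). For every signature and $k\ge1$, $\mathrm{ESO}_f(k\forall)<\mathrm{ESO}_f((k+1)\forall)$.

**Fact C** (Ajtai [1]; see [4, Theorem 4.4]). For a $k$-ary relation $R$, the property "$|R|$ is even" is not definable in $\mathrm{ESO}_f((k-1)\text{-ary})$.

The following upper bound is essentially contained in [4].

**Lemma 6.** For all $k,d\ge1$, $\mathcal D(k\forall,d\text{-dep})\le\mathrm E(k,d)\le\mathrm{ESO}_f(k\forall)$. In particular, $\mathcal D(k\forall)\le\mathrm{ESO}_f(k\forall)$.

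*Proof.* The usual prenexing rules give an equivalent sentence $\bar Q\psi$ with the same atoms and the same number of universal quantifiers [4, Lemmas 2.14 and 3.7]. Form $\psi^*$ by replacing negated dependence atoms with falsity, and each remaining occurrence of an atom ${=}(\bar t,t)$ with $f(\bar t)=t$. Each occurrence gets its own new symbol $f$.

By induction on $\psi$, a team satisfies $\psi$ if and only if, for some interpretation of the new symbols, all its rows satisfy $\psi^*$. The steps for $\wedge$ and $\vee$ use that the two sides share no new symbol. Hence $\bar Q\psi$ is equivalent to $\exists\bar f\,\bar Q\psi^*$. The second inequality is Skolemization. ∎

## 3. Simulation without extra universal quantifiers

A *frame* on a set $A$ is a tuple $S=(\gamma_0,\gamma_1,\beta,\eta_1,\eta_2,\eta_3)$ with $\gamma_0,\gamma_1\in A$ and $\beta,\eta_j:A\to A$. It is a *splitting* if $\gamma_0\ne\gamma_1$ and
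$$A=\{\eta_j(a):\ \beta(a)=\gamma_\varepsilon,\ j\in\{1,2,3\}\}\qquad\text{for both }\varepsilon=0,1. \tag{1}$$

Fix $k\ge1$. Let $X_S$ be the team with one row for each $\bar a\in A^k$, given by
$$(x_1,\dots,x_k)=\bar a,\qquad c_\varepsilon=\gamma_\varepsilon,\qquad b=\beta(a_1),\qquad e_j=\eta_j(a_1).$$

Let $\sigma$ be a conjunction of quantifier-free first-order formulas and dependence or independence atoms, in these variables and further variables $\bar z$. We call $\exists\bar z\,\sigma$ a *$k$-guard* for a class $\mathcal C$ of structures if, for every $\mathfrak A\in\mathcal C$:

- **(G1)** every frame $S$ with $\mathfrak A\models_{X_S}\exists\bar z\,\sigma$ is a splitting;
- **(G2)** there is at least one such frame.

**Lemma 7.** Let $1\le d\le k$, and let $\exists\bar z\,\sigma$ be a $k$-guard for $\mathcal C$. Every $\Phi\in\mathrm E(k,d)$ is equivalent on $\mathcal C$ to a prenex sentence with $k$ universal quantifiers and no variable quantified twice, whose matrix is the conjunction of $\sigma$, a quantifier-free first-order formula, and dependence atoms of arity $d$.

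*Proof.* **Normal form.** Replace quantified constants by outermost existential variables. Give all other quantified functions arity exactly $d$ by repeating an argument. Add vacuous universal quantifiers if necessary. Finally, name the arguments and values of quantified functions by innermost existential variables. This brings $\Phi$ into the form
$$\exists f_1\dots f_r\ \exists\bar y_0\,\forall x_1\exists\bar y_1\cdots\forall x_k\exists\bar y_k\ \Big(\theta\wedge\bigwedge_{i=1}^m f_{\rho(i)}(\bar u_i)=v_i\Big). \tag{2}$$
Here $\theta$ is quantifier-free and contains none of $f_1,\dots,f_r$, each $\bar u_i$ is a $d$-tuple of variables, and each $v_i$ is a variable. We may assume that the variables $\bar y_0,\dots,\bar y_k$ are distinct from $c_0,c_1,b,e_1,e_2,e_3,\bar z$.

**Construction.** The indices $j,h$ range over $\{1,2,3\}$, and $i$ ranges over $\{1,\dots,m\}$. For $1\le l\le k$, take three fresh copies $\bar y_l^1,\bar y_l^2,\bar y_l^3$ of $\bar y_l$, and let $Y_l$ be their concatenation. A superscript $j$ on an expression denotes the substitution
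$$x_1\mapsto e_j,\qquad \bar y_l\mapsto\bar y_l^j\quad(1\le l\le k),$$
which leaves $\bar y_0,x_2,\dots,x_k$ unchanged.

Take fresh variables $w_{\nu h}$ for $1\le\nu\le r$, fresh $d$-tuples $\bar p_{ijh}$, and fresh variables $q_{ijh}$. Define the first-order formulas
$$W:\quad b=c_0\ \to\ \Big(\bigwedge_j\theta^j\wedge\bigwedge_{i,j,h}\big(\bar p_{ijh}=\bar u_i^j\wedge q_{ijh}=v_i^j\big)\Big),$$
$$T:\quad b\ne c_0\ \to\ \bigwedge_{i,j,h}\big(\bar p_{ijh}=(e_h,x_2,\dots,x_d)\wedge q_{ijh}=w_{\rho(i)h}\big).$$
For $d=1$, the tuple $(e_h,x_2,\dots,x_d)$ is just $e_h$. Let $\Phi'$ be
$$\begin{aligned}&\exists c_0c_1\bar y_0\ \forall x_1\,\exists b\,e_1e_2e_3Y_1\ \forall x_2\exists Y_2\cdots\forall x_k\exists Y_k\ \exists\bar w\,\bar p\,\bar q\,\bar z\\ &\qquad\Big(\sigma\wedge W\wedge T\wedge\bigwedge_{i,j,h}{=}(\bar p_{ijh},q_{ijh})\Big).\end{aligned}$$
This has the required form. Fix $\mathfrak A\in\mathcal C$.

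**$\Phi$ implies $\Phi'$.** Fix witnesses $f_1,\dots,f_r$ and $\bar y_0$ for (2), and Skolem functions $F_l(a_1,\dots,a_l)$ for the tuples $\bar y_l$. Choose a frame and values for $\bar z$ by (G2). In the row with $\bar x=\bar a$, put
$$\bar y_l^j=F_l(\eta_j(a_1),a_2,\dots,a_l),\qquad w_{\nu h}=f_\nu(\eta_h(a_1),a_2,\dots,a_d).$$
Give $\bar p_{ijh}$ and $q_{ijh}$ the values prescribed by $W$ if $b=c_0$, and those prescribed by $T$ otherwise.

These choices respect the quantifier order, and $\sigma$, $W$ and $T$ hold. Every row satisfies $q_{ijh}=f_{\rho(i)}(\bar p_{ijh})$, so the remaining dependence atoms hold too.

**$\Phi'$ implies $\Phi$.** Let $X$ be a team obtained by evaluating the prefix of $\Phi'$ that satisfies its matrix. It has exactly one row for each value of $\bar x$. By the quantifier order, $c_0,c_1$ are constant and $b,e_1,e_2,e_3$ are functions of $x_1$. They define a frame, which is a splitting by (G1). Call a row a *work row* if $b=c_0$ holds in it, and a *table row* otherwise.

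*Claim.* If $s,s'$ are work rows, $\rho(i)=\rho(i')$ and $s(\bar u_i^j)=s'(\bar u_{i'}^{j'})$, then $s(v_i^j)=s'(v_{i'}^{j'})$.

Let $\bar a\in A^d$ be the common argument and let $\nu=\rho(i)$. By (1) with $\varepsilon=1$, there are a table row $t$ and an index $h$ with $t(e_h,x_2,\dots,x_d)=\bar a$. By $W$ and $T$,
$$s(\bar p_{ijh})=\bar a=t(\bar p_{ijh}),\qquad s'(\bar p_{i'j'h})=\bar a=t(\bar p_{i'j'h}).$$
The two corresponding dependence atoms give
$$s(v_i^j)=s(q_{ijh})=t(q_{ijh})=t(w_{\nu h})=t(q_{i'j'h})=s'(q_{i'j'h})=s'(v_{i'}^{j'}),$$
which proves the claim.

By the claim, there are functions $f_1,\dots,f_r:A^d\to A$ such that every work row satisfies
$$\theta^j\wedge\bigwedge_i f_{\rho(i)}(\bar u_i^j)=v_i^j\qquad(j=1,2,3). \tag{3}$$

We now choose the first-order witnesses in (2). Give $\bar y_0$ its constant value in $X$. Given $a_1$, use (1) with $\varepsilon=0$ to choose $a'$ and $j$ with $\beta(a')=\gamma_0$ and $\eta_j(a')=a_1$. Given also $a_2,\dots,a_l$, let $\bar y_l$ take the value of $\bar y_l^j$ in the rows with $(x_1,\dots,x_l)=(a',a_2,\dots,a_l)$. This is well defined by the position of $Y_l$ in the prefix.

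The row with $\bar x=(a',a_2,\dots,a_k)$ is a work row. For this row and this $j$, (3) says exactly that the matrix of (2) holds at $(a_1,\dots,a_k)$ with the chosen witnesses. ∎

*Remark.* On one-element structures, $\Phi$ is equivalent to a quantifier-free condition $\alpha(c_0)$, and all dependence and independence atoms are true. To include these structures, replace the first-order part $\chi$ of the matrix by $(c_0\ne c_1\wedge\chi)\vee(c_0=c_1\wedge x_1=c_0\wedge\alpha(c_0))$.

**Lemma 8.**

(a) For $k\ge2$, the class of all structures has a $k$-guard in dependence logic whose dependence atoms have arity 1.

(b) The class of finite linearly ordered structures has such a $1$-guard.

(c) For $k\ge1$, the class of all structures has a $k$-guard in independence logic.

*Proof.* Every set $A$ with $|A|\ge2$ has the following *standard splitting*. Partition $A$ into blocks of size 2 or 3, and pick distinct $\gamma_0,\gamma_1$ in one block. Let $\beta:A\to\{\gamma_0,\gamma_1\}$ take both values on every block, with $\beta(\gamma_\varepsilon)=\gamma_\varepsilon$. Let the triple $(\eta_1,\eta_2,\eta_3)$ be constant on each block and list its elements, with a repetition if necessary.

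(a) Take
$$\exists z_0z_1\Big(c_0\ne c_1\wedge\bigwedge_{\varepsilon=0,1}\Big[{=}(x_2,z_\varepsilon)\wedge\big(x_1=z_\varepsilon\to(b=c_\varepsilon\wedge\textstyle\bigvee_j e_j=x_2)\big)\Big]\Big).$$
If $X_S$ satisfies this formula, then $z_\varepsilon=g_\varepsilon(x_2)$ for some functions $g_0,g_1$. Given $a$ and $\varepsilon$, consider a row with $x_2=a$ and $x_1=g_\varepsilon(a)$. It shows that $\beta(g_\varepsilon(a))=\gamma_\varepsilon$ and that $\eta_j(g_\varepsilon(a))=a$ for some $j$. This proves (G1). Conversely, (1) supplies such functions $g_\varepsilon$ for any splitting, which proves (G2).

(b) Take the conjunction of
$$c_0<c_1,\qquad e_1=x_1,\qquad e_3=c_0,\qquad {=}(e_2,x_1),$$
$$x_1\le c_0\to b=c_0,\qquad x_1>c_0\to b=c_1,\qquad e_2=c_0\vee(x_1\le c_0\leftrightarrow e_2>c_0).$$
Suppose $X_S$ satisfies it. The two fibres of $\beta$ are the nonempty sets $L=\{a:a\le\gamma_0\}$ and $R=A\setminus L$. The map $\eta_2$ is injective, hence surjective because $A$ is finite.

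Let $H\in\{L,R\}$ and $a\in A$. If $a\in H$, then $a\in\eta_1(H)$. If $a=\gamma_0$, then $a\in\eta_3(H)$. Otherwise write $a=\eta_2(a')$. The last conjunct puts $a'$ on the side opposite to $a$, so $a'\in H$. This proves (G1).

For (G2), choose $\gamma_0$ so that $|L|=\lceil |A|/2\rceil$, and choose $\gamma_1\in R$. If $|A|$ is even, let the permutation $\eta_2$ exchange $L$ and $R$. If $|A|$ is odd, let it fix $\gamma_0$ and exchange $L\setminus\{\gamma_0\}$ and $R$. The formula prescribes the rest of the frame.

(c) Take
$$c_0\ne c_1\ \wedge\ \bigwedge_{\varepsilon=0,1}(x_1=c_\varepsilon\to b=c_\varepsilon)\ \wedge\ \Big(\bigvee_j e_j=x_1\Big)\ \wedge\ e_1e_2e_3\perp b.$$
The standard splitting satisfies this formula, which proves (G2). For (G1), fix $a$ and $\varepsilon$, and apply the independence atom to a row with $x_1=a$ and a row with $x_1=\gamma_\varepsilon$. We obtain a row in which $a$ is among the values of $e_1,e_2,e_3$ and $b=\gamma_\varepsilon$. This is (1). ∎

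## 4. Proofs of Theorems 1 and 2

Lemma 7 requires functions of arity at most $k$. On finite structures Fact A provides this. To cover all structures with a single sentence, we prove an interpolation lemma. Its main step is the displacement method of perfect hashing, due to Tarjan and Yao [12] and Pagh [11].

**Lemma 9.** Let $k\ge2$ and $r,m\ge1$. There is a term $t(u_1,\dots,u_r)$, in function symbols of arity at most $k$, with the following property. For every nonempty set $A$, every $K\subseteq A^r$ with $|K|\le m|A|^k$, and every $F:K\to A$, the symbols can be interpreted on $A$ so that $t$ agrees with $F$ on $K$.

*Proof.* If $s$ is a fresh binary symbol, then $s(t_1,t_2)$ can be made equal to either $t_1$ or $t_2$. So it suffices to find finitely many terms such that one of them works in each case. Put $M=4m$.

If $A$ is infinite, iterate an injection $A^2\to A$ and then apply a unary function.

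If $|A|=n<M$, identify $A$ with $\mathbb Z_n$ and use $\sum_{\bar a\in K}F(\bar a)\prod_i[u_i=a_i]$, where the brackets denote unary indicator functions. Only finitely many terms arise in this way.

Now let $A=\{0,\dots,n-1\}$ with $n\ge M$. Consider the group $\Gamma=\mathbb Z_M\times\mathbb Z_n^k\subseteq A^{k+1}$. Its order is $N=Mn^k\ge4|K|$. Choose maps $\alpha_i,\alpha_i':A\to\Gamma$, for $1\le i\le r$, independently and uniformly at random. Put
$$g(\bar u)=\sum_i\alpha_i(u_i),\qquad h(\bar u)=\sum_i\alpha'_i(u_i).$$
Two distinct tuples collide under $g$ with probability $1/N$, and under $(g,h)$ with probability $1/N^2$. Hence $(g,h)$ fails to be injective on $K$ with probability at most $1/16$.

Let $B_1,B_2,\dots$ be the nonempty fibres of $g$ on $K$, in order of nonincreasing size. The expectation of $\sum_l|B_l|^2$ is at most $|K|+|K|^2/N\le5N/16$. By Markov's inequality, we can therefore fix the maps so that $(g,h)$ is injective on $K$ and $\sum_l|B_l|^2<N$.

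Choose shifts $\delta_1,\delta_2,\ldots\in\Gamma$ successively so that the sets $h(B_l)+\delta_l$ are pairwise disjoint. This is possible because the number of shifts excluded at step $l$ is at most
$$|B_l|\sum_{i<l}|B_i|\le\sum_{i<l}|B_i|^2<N.$$
Since $h$ is injective on each $B_l$, there is thus a map $\delta:\Gamma\to\Gamma$ for which $\bar u\mapsto h(\bar u)+\delta(g(\bar u))$ is injective on $K$. Hence, for some $P:\Gamma\to A$,
$$F(\bar u)=P\big(h(\bar u)+\delta(g(\bar u))\big)\qquad(\bar u\in K). \tag{4}$$

It remains to write (4) as a term. Represent elements of $\Gamma$ by $(k+1)$-tuples. The maps $\alpha_i,\alpha_i'$ are tuples of unary operations, and addition in $\Gamma$ uses binary operations. Any map $U:\Gamma\to A$, in particular $P$ and each coordinate of $\delta$, can be written as
$$U(a_0,\dots,a_k)=\sum_{c<M}s_c\big(a_0,U_c(a_1,\dots,a_k)\big)\pmod n.$$
Here $U_c=U(c,\cdot)$ is $k$-ary, and $s_c(a,a')$ equals $a'$ if $a=c$ and $0$ otherwise. So (4) is given by a term whose shape depends only on $k,r,m$. ∎

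**Corollary 10.** For $k\ge2$, $\mathrm{ESO}_f(k\forall)\equiv\mathrm{ESO}_f(k\text{-ary},k\forall)$ over all structures.

*Proof.* Consider $\exists\bar f\,\forall x_1\dots\forall x_k\,\psi$. For each quantified $f$ of arity $r>k$ with $m\ge1$ occurrences in $\psi$, take a term $t_f$ from Lemma 9 in fresh symbols. Replace $f$ by $t_f$ throughout, and quantify the fresh symbols in place of $f$.

If the new sentence holds, define each such $f$ by $t_f$ to satisfy the old one. Conversely, fix witnesses for the old sentence. As $\bar x$ ranges over $A^k$, the occurrences of $f$ are evaluated on a set $K_f$ of at most $m|A|^k$ tuples. Interpret $t_f$ so that it agrees with $f$ on $K_f$. By induction on subterms, every term of $\psi$ keeps its value under every assignment. ∎

**Proof of Theorem 1.** For $d\le k$, Lemmas 6, 7 and 8(a) give (b). Together with Lemma 6 and Corollary 10, this yields
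$$\mathcal D(k\forall)\le\mathrm{ESO}_f(k\forall)\le\mathrm E(k,k)\le\mathcal D(k\forall,k\text{-dep})\le\mathcal D(k\forall),$$
which proves (a). For $d>k$, both sides of (b) lie between $\mathcal D(k\forall,k\text{-dep})$ and $\mathrm{ESO}_f(k\forall)$ by Lemma 6, so (b) follows from (a). The final assertion follows from Fact A. ∎

The arity $k$ in Theorem 1(a) is optimal. The parity of a $k$-ary relation is computable in time $O(n^k)$, so it is definable in $\mathcal D(k\forall)$. By Fact C and the arity theorem of [4], it is not definable in $\mathcal D((k-1)\text{-dep})$.

**Proof of Theorem 2.** Since $k+1\ge2$, Lemma 6, Fact B and Theorem 1 give
$$\mathcal D(k\forall)\le\mathrm{ESO}_f(k\forall)<\mathrm{ESO}_f((k+1)\forall)\equiv\mathcal D((k+1)\forall).\qquad∎$$

## 5. One universal quantifier: proof of Theorem 3

**(a)** Let $\varphi\in\mathcal D(1\forall)$ have empty signature. The proof of Lemma 6 gives an equivalent sentence $\exists\bar f\,\exists\bar c\,\forall x\,\exists\bar y\,\psi^*$ in which each $f$ occurs once, applied to a tuple $\bar u$ of variables. Replace each $f(\bar u)$ by a new existential variable $v$, subject to ${=}(\bar u,v)$. Move each $\exists c$ inside $\forall x$, subject to ${=}(c)$. Thus we may assume
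$$\varphi=\forall x\,\exists y_2\dots\exists y_w\,(\theta\wedge\Delta),$$
where $\theta$ is a quantifier-free formula of pure equality and $\Delta$ is a conjunction of dependence atoms on variables.

Regard rows as $w$-tuples with first entry $x$. Whether a row satisfies $\theta$ depends only on its equality type. Whether two rows $s,s'$ violate an atom of $\Delta$ depends only on the set $\operatorname{agr}(s,s')$ of positions at which they agree.

Suppose that a team $X$ witnesses $\varphi$ on a set $A$ of size $n$, so that $X$ has $n$ rows. If $n$ is sufficiently large in terms of $w$, there are distinct rows $r_0,\dots,r_w\in X$ and a set $I$ of positions such that:

1. these rows have the same equality type;
2. they agree at all positions in $I$, where their entries form a set $C$;
3. the sets $P_l$ of entries of $r_l$ at positions outside $I$ are pairwise disjoint and disjoint from $C$.

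To find them, first restrict to the most frequent equality type. At most $w^w$ rows have any given set of entries. The Erdős–Rado sunflower lemma [5] therefore gives as many rows as we wish, for $n$ large, whose sets of entries have a common pairwise intersection $C$. There are at most $(w+1)^w$ ways in which elements of $C$ can be placed in a row. By the pigeonhole principle, we can keep $w+1$ rows with the same placement.

Distinct rows have distinct values of $x$, so the first position is not in $I$. List $P_0$ without repetition as $a_0,\dots,a_{p-1}$, where $a_0=r_0(x)$ and $p\le w$.

Let $t\ge w$, and let $B$ be a copy of $\mathbb Z_t$ disjoint from $A$. For each $b\in B$, form a new row $r'_b$ from $r_0$ by replacing every $a_i$ with $b+i$. This row has the same equality type as $r_0$, so it satisfies $\theta$. Its first entry is $b$. Hence $X'=X\cup\{r'_b:b\in B\}$ has exactly one row for each value of $x$ in $A\cup B$.

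Every agreement set of two rows of $X'$ already occurs in $X$:

- For $b\ne b'$, we have $\operatorname{agr}(r'_b,r'_{b'})=I=\operatorname{agr}(r_0,r_1)$.
- A row $s\in X$ has at most $w$ entries, so it avoids one of the $w+1$ disjoint sets $P_l$. For that $l$, we have $\operatorname{agr}(r'_b,s)=\operatorname{agr}(r_l,s)$.

So $X'$ satisfies $\Delta$, and $\varphi$ has a model of size $n+t$ for every $t\ge w$. The set of sizes of its finite models is therefore finite or cofinite.

**(b)** On finite structures, even cardinality of the domain is defined by
$$\exists f\,\forall x\,\big(f(f(x))=x\wedge f(x)\ne x\big),$$
which lies in $\mathrm{ESO}_f(1\forall)$. Suppose that some $\varphi\in\mathcal D(1\forall)$ defines it over a signature $\tau$.

Consider the $\tau$-structures in which all relations are empty, all functions are first projections, and all constants coincide. Substitute these interpretations into $\varphi$, using one new outermost existential variable for the constants. The result is a $\mathcal D(1\forall)$-sentence over the empty signature that defines even cardinality. This contradicts (a).

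With Lemma 6, Fact A and the arity theorem of [4], we obtain
$$\mathcal D(1\forall)<\mathrm{ESO}_f(1\forall)\le\mathrm{ESO}_f(1\text{-ary})\equiv\mathcal D(1\text{-dep}).$$

**(c)** By Fact A, $\mathrm{ESO}_f(1\forall)\le\mathrm E(1,1)$ on finite structures. Apply Lemmas 7 and 8(b). The converse is Lemma 6. ∎

## 6. Independence logic: proof of Theorem 4

By Fact A, $\mathrm{ESO}_f(k\forall)\le\mathrm E(k,k)$ on finite structures. Apply Lemmas 7 and 8(c), and replace each atom ${=}(\bar p,q)$ by the equivalent atom $q\perp_{\bar p}q$. This gives $\mathrm{ESO}_f(k\forall)\le\mathcal I(k\forall)$.

For the converse, by Fact A it suffices to check a fixed sentence of $\mathcal I(k\forall)$ in nondeterministic time $O(n^k)$. Process its syntax tree from the root, storing each team as an array of rows of constant length. At $\exists$, guess one value per row. At $\vee$, guess a partition. At $\wedge$, pass the team to both children. At $\forall$, extend each row in all $n$ ways.

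Under strict semantics only $\forall$ increases the number of rows. So every team has at most $n^k$ rows, and each of these steps takes time $O(n^k)$. First-order literals are checked row by row.

An atom $\bar y\perp_{\bar x}\bar z$ holds exactly when, in every group of rows with a common value of $\bar x$,
$$\#\{\text{values of }\bar y\bar z\}=\#\{\text{values of }\bar y\}\cdot\#\{\text{values of }\bar z\}.$$
All these counts are obtained by radix sorting the team in base $n$ on the keys $\bar x\bar y\bar z$, $\bar x\bar y$ and $\bar x\bar z$. This takes time $O(n^k+n)$.

No multiplication instruction is needed to test the equation. Count up to the product with two nested loops, and reject as soon as the count exceeds the left side. This takes time linear in the size of the group.

The syntax tree has constant size, so the total time is $O(n^k)$. Strictness of the hierarchy follows from Fact B. ∎

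## 7. Functions with fixed arguments: proof of Theorem 5

We use the following theorem on in situ computation.

**Fact D** (Burckel, Gioan and Thomé [2, Section 4]). Let $k\ge1$ and $L=5k-4$. There are indices $i_1,\dots,i_L\in\{1,\dots,k\}$, depending only on $k$, with the following property. For every finite set $A$, every map $A^k\to A^k$ is a composition $O_L\circ\dots\circ O_1$ in which $O_l:A^k\to A^k$ changes at most coordinate $i_l$.

**The inclusion.** By Fact A, we may start with a sentence whose quantified functions have arity at most $k$. Pad those of positive arity to arity $k$. By naming subterms with new $k$-ary functions of $\bar x=(x_1,\dots,x_k)$, we can write the matrix as a conjunction of

- a formula in which quantified symbols of positive arity occur only with arguments $\bar x$, and
- equations $h(\bar x)=f(G(\bar x))$, where $f,h$ and the components of $G=(g_1,\dots,g_k)$ are quantified $k$-ary symbols.

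Add one universal variable $z$, shared by all the equations. Let $\bar x^{(l)}$ be $\bar x$ with $z$ in place of $x_{i_l}$. For each equation, quantify fresh $k$-ary symbols $o_1,\dots,o_L$, and fresh $(k+1)$-tuples of $k$-ary symbols $H_0,\dots,H_L,H'_1,\dots,H'_L$. Replace the equation by the conjunction of
$$H_0(\bar x)=(G(\bar x),h(\bar x)),\qquad H_L(\bar x)=(\bar x,f(\bar x)),$$
and, for $1\le l\le L$,
$$z=x_{i_l}\to H'_l(\bar x^{(l)})=H_l(\bar x),\qquad z=o_l(\bar x)\to H'_l(\bar x^{(l)})=H_{l-1}(\bar x).$$
Every quantified symbol now occurs with one fixed tuple of distinct variables. So the new sentence lies in $\mathrm{ESO}^1_f((k+1)\forall)$.

Let $O_l$ be the map that replaces coordinate $i_l$ of $\bar a$ by $o_l(\bar a)$. Under $\forall\bar x\,\forall z$, the two implications say that $H'_l=H_l$ and $H_{l-1}=H_l\circ O_l$. Therefore the range of $H_0$ is contained in the range of $H_L$, which is the graph of $f$. This gives $h=f\circ G$.

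Conversely, suppose $h=f\circ G$. Write $G=O_L\circ\dots\circ O_1$ by Fact D, and let $o_l$ be coordinate $i_l$ of $O_l$. Define $H_L(\bar a)=(\bar a,f(\bar a))$, $H_{l-1}=H_l\circ O_l$ and $H'_l=H_l$. Then all the new conjuncts hold.

**Optimality.** In a sentence of $\mathrm{ESO}^1_f(k\forall)$, every quantified symbol that occurs has arity at most $k$. A symbol of arity exactly $k$ always occurs with the same list of all $k$ universal variables, so it can be replaced by an innermost existential first-order variable. Hence
$$\mathrm{ESO}^1_f(k\forall)\le\mathrm{ESO}_f((k-1)\text{-ary}).$$
By Fact C, the parity of a $k$-ary relation is not definable in $\mathrm{ESO}^1_f(k\forall)$. By Fact A, it is definable in $\mathrm{ESO}_f(k\forall)$. ∎

## 8. What remains open

We do not settle Question 2 of [4] for $k\ge2$ and signatures of arity at most $k$. By Theorem 1, on finite structures it is now exactly the question whether $\mathrm{ESO}_f(k\text{-ary})$ defines a property outside $\mathrm{NTIME}_{\mathrm{RAM}}(n^k)$. A machine can guess the quantified functions in time $O(n^k)$. A positive answer would therefore give a superlinear nondeterministic time lower bound for a first-order property. Question 3 of [4], the arity hierarchy over a fixed signature, is also not addressed here.
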